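\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Bohr}[1]{{#1}^{\mathrm{Bohr}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\bar R}
\newcommand{\G}{\bar G}
\newcommand{\UU}{\bar U}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Bohr compactifications of triangular groups by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

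\begin{abstract}
We give a short proof of the theorem of Gismatullin, Jagiella and Krupi\'nski describing the type-definable connected components and the Bohr compactifications of the groups of upper unitriangular and invertible upper triangular matrices over a unital ring. One argument covers both families, in the definable and in the topological category. It uses three matrix identities and the fact that there are only boundedly many maps between two bounded sets. It leads directly to the simplified form of the description, which was previously deduced from a separate theorem of Krupi\'nski and Rzepecki.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to simplify the computation of the \emph{Bohr compactifications} of the groups $\UT_n(R)$ and $\T_n(R)$ of upper unitriangular and invertible upper triangular matrices over a unital ring $R$.

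The Bohr compactification of a group $G$ is its universal homomorphism to a compact group. By \cite{GPP,KP}, it is the quotient of a saturated extension $\G$ by a \emph{model-theoretic connected component} $\G^{00}$, and the same holds for its analogue in the category of definable groups. Gismatullin, Jagiella and Krupi\'nski \cite{GJK} determined these components and quotients for $\UT_n(R)$ and $\T_n(R)$. They decompose the groups as iterated semidirect products, describe the component of such a product, and find the relevant invariant subgroups of $\RR^n$ by a second induction. This is done for each of the two families, and then adapted to topological rings. The answer is expressed through two recursively defined sequences $I_k$ and $I'_k$ of additive subgroups of $\RR$.

They also asked whether, for $k\geq 2$, these subgroups always equal the ideal $\RR^{00}$. This is their condition $(\dagger)$, or $(\dagger\dagger)$ in the topological case. Krupi\'nski and Rzepecki \cite{KR} answered positively, by proving that $(\RR,+)^{00}$ generates this ideal in finitely many steps; see \cite{Kr} for the optimal number of steps. By another method, based on unitary representations, Bekka \cite{Be} described the classical Bohr compactification of a locally compact semidirect product, and in particular that of $\UT_3(R)$ for a discrete commutative ring $R$.

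Theorem \ref{thm:main} below contains the descriptions from \cite{GJK} in all cases, already in the form which $(\dagger)$ and $(\dagger\dagger)$ give them (see Corollary \ref{cor:sequences}). The idea is as follows. Let $N_{ij}$ be the group of those $x$ for which the elementary matrix $e_{ij}(x)$ lies in $\G^{00}$. For $j\geq i+2$, the commutator relation shows that $N_{ij}$ contains the product of two additive subgroups of bounded index. By counting maps between quotients, any such group contains an ideal of bounded index (Proposition \ref{prop:ideal}). So each entry can be treated on its own. The proof needs no semidirect products, induction on $n$, representations, or results on generation in finitely many steps. Its only external input is the general theory of $\G^{00}$ recalled in Fact \ref{fact:group}. We do not reprove the finer results of \cite{KR,Kr} on the number of steps; the point is that the theorem does not need them.

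The ingredients have precedents. Reading off a normal subgroup from its elementary matrices is a standard technique for linear groups over rings, as in \cite{Ba}. Our counting lemma is modelled on Lewin's result that a subring of finite index contains an ideal of finite index \cite[Lemma 1]{Le}, and on its bounded version \cite[Lemma 2.3]{GJK}. Those arguments consider multiplications carrying a subgroup $H$ into itself. The new point, as far as we know, is that letting them carry $H$ into a \emph{second} subgroup $J$ yields $(\dagger)$ at once. Our treatment of infinitesimals is a variant of arguments in \cite[Fact 2.4]{KP} and \cite[Subsection 2.5]{GJK}.

For instance, we recover the Bohr compactifications of the discrete and the continuous Heisenberg group:
\[
\Bohr{\UT_3(\Z)}\cong
\begin{pmatrix}1&\Bohr{(\Z,+)}&\hat\Z\\0&1&\Bohr{(\Z,+)}\\0&0&1\end{pmatrix},
\qquad
\Bohr{\UT_3(\R)}\cong\big(\Bohr{(\R,+)}\big)^2 .
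\]

\section{Preliminaries}

Fix a structure $M$ in a language $\mathcal L$, and a $\kappa$-saturated, strongly $\kappa$-homogeneous extension $\bar M\succ M$, where $\kappa>|M|+|\mathcal L|$ is a strong limit cardinal. Both \emph{small} and \emph{bounded} mean ``of size less than $\kappa$''. In particular, the set of maps between two bounded sets is bounded. The interpretation in $\bar M$ of a definable set $X$ is denoted by $\bar X$. Compact spaces and topological groups are Hausdorff.

We treat two settings simultaneously. Let $G$ be a $0$-definable group.
\begin{itemize}
\item In the \emph{definable setting}, $M$ is arbitrary, $A\subset\bar M$ is any small set, and $\mu_G$ is the trivial subgroup of $\G$.
\item In the \emph{topological setting}, $M$ has the full structure (all subsets of all $M^m$ are $0$-definable), $A=M$, and our groups and rings are topological. Here $\mu_G$ is the group of infinitesimals, that is, the intersection of the sets $\bar V$ over all open neighborhoods $V$ of the identity in $G$.
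\end{itemize}

A \emph{compactification} of a group [ring] is a homomorphism with dense image to a compact group [ring]. In the topological setting it must be continuous. In the definable setting it must be \emph{definable}: the preimages of disjoint closed sets are separated by a definable set. The \emph{Bohr compactification} $\Bohr{G}$ is the compactification through which all others factor continuously. So, in the definable setting, this term will mean the definable Bohr compactification.

\begin{definition}
A subgroup of $\G$ is \emph{large} if it is $A$-type-definable, has bounded index, and contains $\mu_G$.
\end{definition}

For the next fact, see \cite[Lemma 2.2]{Gi}, \cite[Section 1 and Propositions 2.1, 3.4]{GPP} and \cite[Section 1, Fact 2.4 and Proposition 2.5]{KP}.

\begin{fact}\label{fact:group}
\begin{enumerate}[(i)]
\item There is a smallest large subgroup $\G^{00}$ of $\G$, and it is normal.
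\item If $N$ is large and normal, then $\G/N$ is a compact group in the \emph{logic topology}, whose closed sets are those with type-definable preimage. On finite products of such quotients, the logic topology is the product topology. If $A=M$, then the preimages of closed sets are $M$-type-definable, and the image of $G$ is dense.
\item If $A=M$, then $G\to\G/\G^{00}$ is the Bohr compactification of $G$.
\end{enumerate}
\end{fact}

The usual notation for $\G^{00}$ is $\G^{00}_A$ in the definable setting and $\G^{00}_{\mathrm{top}}$ in the topological one. By (i), any intersection of large subgroups is large. The preimage of a large subgroup under a $0$-definable homomorphism (continuous, in the topological setting) is clearly large. Maps between the quotients in (ii) are continuous whenever they are induced by definable maps, with any parameters.

The following fact \cite[Proposition 5.1.2]{RZ} is not used in the proof of the main theorem. It serves only for Corollary \ref{cor:components}(ii) and Example \ref{ex:Z}.

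\begin{fact}\label{fact:profinite}
A compact unital ring is profinite.
\end{fact}

From now on, $R$ is a $0$-definable unital ring, not necessarily commutative, and $U$ is a $0$-definable subgroup of its group of units $R^*$. In the topological setting we assume that $U$ is a topological group in the topology induced from $R$, as \cite{GJK} does for $U=R^*$. Put $\mu:=\mu_{(R,+)}$, so that $\mu_U=\UU\cap(1+\mu)$. For $X,Y\subseteq\RR$, the set of all products $xy$ with $x\in X$, $y\in Y$ is denoted by $XY$.

\section{Connected components of rings}

\subsection{A counting argument}

Let $\RR^{00}$ be the smallest large two-sided ideal of $\RR$. For a subgroup $J$ of $(\RR,+)$, put
\[
\rho(J):=\{x\in\RR: x\RR\subseteq J\},\qquad \lambda(J):=\{x\in\RR:\RR x\subseteq J\}.
\]
Then $\rho(J)$ is a right ideal, $\lambda(J)$ is a left ideal, and $\lambda(\rho(J))=\{x:\RR x\RR\subseteq J\}$ is a two-sided ideal. All three are contained in $J$. The operations $\rho$ and $\lambda$ preserve $A$-invariance and $A$-definability. They also preserve $A$-type-definability, since they commute with intersections.

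\begin{lemma}\label{lem:count}
Let $H,J\leq(\RR,+)$ have bounded [finite] index, and let $S:=\{x\in\RR:xH\subseteq J\}$. Then $\rho(J)$ has bounded [finite] index in $S$. If $H$ and $J$ are large, then also $S\cap\mu\subseteq\rho(J)$. The same holds for $\lambda(J)$ and $\{x\in\RR:Hx\subseteq J\}$.
\end{lemma}

\begin{proof}
Every $x\in S$ induces a homomorphism
\[
f_x\colon\RR/H\to\RR/J,\qquad y+H\mapsto xy+J.
\]
The additive map $x\mapsto f_x$ has kernel $\rho(J)$, and its target $\Hom(\RR/H,\RR/J)$ is bounded [finite]. This proves the first assertion.

The second has content only in the topological setting. Let $x\in S\cap\mu$. Multiplication by each element of $R$ is continuous, so $xR\subseteq\mu\subseteq J$. Thus the continuous map $f_x$ vanishes on the dense image of $R$, and $f_x=0$. For the last assertion, pass to the opposite ring.
\end{proof}

\begin{proposition}\label{prop:ideal}
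Let $H',H,J\leq(\RR,+)$ satisfy $H'H\subseteq J$. If all three have bounded [finite] index, then so does $\lambda(\rho(J))$. If all three are large, then so is $\lambda(\rho(J))$, and hence $\RR^{00}\subseteq J$.
\end{proposition}

\begin{proof}
In Lemma \ref{lem:count} we have $H'\subseteq S$, so $L:=\rho(J)$ has the property in question (bounded index, finite index, or being large). As $L$ is a right ideal, $\{x:Lx\subseteq L\}=\RR$. So the last assertion of the lemma, with $L$ in place of both $H$ and $J$, gives the same property for $\lambda(L)$.
\end{proof}

\begin{proposition}\label{prop:units}
Let $E\leq(\RR,+)$ be large, with $\UU E\UU\subseteq E$. Then $(v-1)\RR\subseteq E$ and $\RR(v-1)\subseteq E$ for every $v\in\UU^{00}$.
\end{proposition}

\begin{proof}
The group $\UU$ acts on the bounded set $\RR/E$ by left multiplication. The kernel $\UU\cap(1+\rho(E))$ of this action is $A$-type-definable and has bounded index. It contains $\mu_U$ by Lemma \ref{lem:count} with $H=J=E$, because $u-1\in S\cap\mu$ for $u\in\mu_U$. So the kernel is large, and it contains $\UU^{00}$. The other side is symmetric.
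\end{proof}

\subsection{Ring components and compactifications of rings}

The two statements in this subsection come from \cite[Section 2]{GJK}. They help to interpret Theorem \ref{thm:main}, but are not used in its proof. The first part of the corollary is a special case of Proposition \ref{prop:ideal}; the remaining arguments are the standard ones, as in \cite{GPP,GJK}.

\begin{corollary}\label{cor:components}
In the definable setting, the following hold.
\begin{enumerate}[(i)]
\item Every $A$-invariant [$A$-type-definable, $A$-definable] subring of $\RR$ of bounded index contains a two-sided ideal with the same properties. So subrings and ideals define the same connected components.
\item $\RR^{00}$ is the intersection of all $A$-definable two-sided ideals of finite index.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Take the subring as $H'$, $H$ and $J$ in Proposition \ref{prop:ideal}.

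(ii) All these ideals are large, so they contain $\RR^{00}$. By Fact \ref{fact:profinite}, $\RR^{00}$ is the intersection of the preimages $P$ of the open ideals of $\RR/\RR^{00}$. Such a $P$ has finite index and is definable, being the preimage of a clopen set. Its conjugates under $\Aut(\bar M/A)$ contain $\RR^{00}$, so there are boundedly many, and hence finitely many, of them. Their intersection is an $A$-definable ideal of finite index contained in $P$.
\end{proof}

\begin{proposition}\label{prop:ringBohr}
If $A=M$, then $R\to\RR/\RR^{00}$ is the Bohr compactification $\Bohr{R}$ of the ring $R$.
\end{proposition}

\begin{proof}
By Fact \ref{fact:group}, $\RR/\RR^{00}$ is a compact ring and a continuous image of $B:=\RR/(\RR,+)^{00}=\Bohr{(R,+)}$. So the map is a compactification. Any ring compactification $R\to C$ factors through a continuous additive map $B\to C$; let $\phi\colon\RR\to B\to C$ be the composite. The set of pairs $(x,y)$ with $\phi(xy)=\phi(x)\phi(y)$ is $M$-type-definable and contains $R^2$, so it equals $\RR^2$, as $M\prec\bar M$. Hence $\ker\phi$ is a large ideal, and $\phi$ induces a continuous ring homomorphism $\RR/\RR^{00}\to C$.
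\end{proof}

\section{Bohr compactifications of triangular groups}

Let $G$ be the group of upper triangular $n\times n$ matrices over $R$ whose diagonal entries lie in $U$, with the product topology in the topological setting. The choices $U=\{1\}$ and $U=R^*$ give $\UT_n(R)$ and $\T_n(R)$.

\subsection{Three matrix identities}

For $i<j$, let $e_{ij}(x)$ be the identity matrix with its $(i,j)$ entry replaced by $x$. Let $d_i(u)$ be the identity matrix with its $(i,i)$ entry replaced by $u$. The maps $e_{ij}\colon(R,+)\to G$ and $d_i\colon U\to G$ are $0$-definable homomorphisms, continuous in the topological setting. Writing $[g,h]:=ghg^{-1}h^{-1}$, we have in $\G$:
\begin{align}
d\,e_{ij}(x)\,d^{-1}&=e_{ij}(uxv) &&\text{for } d=d_i(u)\,d_j(v^{-1}),\label{eq:conj}\\
[e_{ik}(x),e_{kj}(y)]&=e_{ij}(xy) &&\text{for } i<k<j,\label{eq:comm}\\
g&=c_n\cdots c_1 &&\text{for } c_j=d_j(g_{jj})\textstyle\prod_{i<j}e_{ij}(g_{ij}).\label{eq:factor}
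\end{align}
The first two are direct calculations. For the third, note that $c_j$ is the identity matrix with its $j$-th column replaced by that of $g$. So $c_1,\dots,c_{j-1}$ fix the $j$-th basis vector, $c_j$ sends it to the $j$-th column of $g$, and $c_{j+1},\dots,c_n$ fix this column.

\subsection{Definable and topological triangular groups}

Put $D:=\UU^{00}$ and $I:=\RR^{00}$. Let $E=E_U$ be the smallest large subgroup of $(\RR,+)$ with $\UU E\UU\subseteq E$. Then $E\subseteq I$, and $E_{\{1\}}=(\RR,+)^{00}$. Consider the following two sets of matrices, in which the entries are chosen independently:
\[
N:=\begin{pmatrix}
D&E&I&\cdots&I\\
&D&E&\ddots&\vdots\\
&&\ddots&\ddots&I\\
&&&D&E\\
0&&&&D
\end{pmatrix},\quad
K:=\begin{pmatrix}
\UU/D&\RR/E&\RR/I&\cdots&\RR/I\\
&\UU/D&\RR/E&\ddots&\vdots\\
&&\ddots&\ddots&\RR/I\\
&&&\UU/D&\RR/E\\
0&&&&\UU/D
\end{pmatrix}.
\]
Give $K$ the product of the logic topologies, and let $F\colon\G\to K$ be the entrywise quotient map.

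\begin{theorem}\label{thm:main}
In both settings, $\G^{00}=N$. Multiplication of representatives makes $K$ a group, and $F$ induces an isomorphism of topological groups $\G/\G^{00}\cong K$.

In particular, if $A=M$, then the restriction $G\to K$ of $F$ is the Bohr compactification of $G$.
\end{theorem}

\begin{proof}
First we check that $F(gh)$ depends only on $F(g)$ and $F(h)$. Let $u\in\UU$, $v\in D$ and $y\in\RR$. By Proposition \ref{prop:units},
\begin{equation}\label{eq:diag}
uvy-uy=u(v-1)y\in E,\qquad yuv-yu=yu(v-1)\in E.
\end{equation}
There are three kinds of entries to consider.
\begin{itemize}
\item The entry $g_{ii}h_{ii}$ is determined modulo $D$, because $D$ is normal in $\UU$.
\item The entry $g_{ii}h_{i,i+1}+g_{i,i+1}h_{i+1,i+1}$ is determined modulo $E$. Indeed, by \eqref{eq:diag} its diagonal factors may be changed modulo $D$, and by $\UU E\UU\subseteq E$ its other factors may be changed modulo $E$.
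\item By $E\subseteq I$ and \eqref{eq:diag} with $y=1$, the matrices $F(g)$ and $F(h)$ determine all entries of $g$ and $h$ modulo $I$. As $I$ is an ideal, they determine all entries of $gh$ modulo $I$.
\end{itemize}
So $K$ is a group and $F$ is an epimorphism with kernel $N$. This kernel is $A$-type-definable and has bounded index $|K|$. It contains $\mu_G$, since $\mu_U\subseteq D$ and $\mu\subseteq E\subseteq I$. Therefore $\G^{00}\subseteq N$.

For the opposite inclusion, consider the large groups $d_i^{-1}[\G^{00}]\leq\UU$ and $N_{ij}:=e_{ij}^{-1}[\G^{00}]\leq(\RR,+)$.
\begin{itemize}
\item By the minimality of $D$, we have $d_i[D]\subseteq\G^{00}$.
\item By \eqref{eq:conj} and the normality of $\G^{00}$, we have $\UU N_{ij}\UU\subseteq N_{ij}$. So $E\subseteq N_{ij}$.
\item If $j\geq i+2$, then $N_{i,i+1}N_{i+1,j}\subseteq N_{ij}$ by \eqref{eq:comm}. So $I\subseteq N_{ij}$ by Proposition \ref{prop:ideal}.
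\end{itemize}
Thus, for $g\in N$, every factor in \eqref{eq:factor} lies in $\G^{00}$. Hence $N=\G^{00}$.

Each coordinate of the isomorphism $\G/\G^{00}\to K$ is induced by a definable map, so it is continuous. A continuous bijection between compact spaces is a homeomorphism. The last assertion now follows from Fact \ref{fact:group}(iii).
\end{proof}

When $A=M$, the diagonal entries of $K$ range over $\Bohr{U}$, and those with $j\geq i+2$ range over the ring $\Bohr{R}$. For $\UT_n(R)$, those with $j=i+1$ range over $\Bohr{(R,+)}$.

In \cite{GJK}, the $k$-th superdiagonal is described by a group $I_k$ for $\UT_n$, and by a group $I'_k$ for $\T_n$. In our notation, $I_1=E_{\{1\}}$ and $I'_1=E_{R^*}$. Further, $I_{k+1}$ is the smallest $A$-type-definable additive subgroup containing $\RR I_k$, and $I'_{k+1}$ is the smallest one which contains $\RR I'_k\RR^*$ and is closed under multiplication by $\RR^*$ on both sides.

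\begin{corollary}\label{cor:sequences}
In both settings, $I_k=I'_k=\RR^{00}$ for all $k\geq2$.
\end{corollary}

\begin{proof}
Both sequences are increasing and start with a large group, so all their terms are large. The ideal $\RR^{00}$ meets the defining requirements at every step, so it contains all the terms. Since $\RR I_k\subseteq I_{k+1}$ and $\RR I'_k\subseteq I'_{k+1}$, Proposition \ref{prop:ideal} gives the reverse inclusions.
\end{proof}

Thus $(\dagger)$ and $(\dagger\dagger)$ hold. For $U=\{1\}$ and $U=R^*$, Theorem \ref{thm:main} gives Propositions 3.1--3.4 of \cite{GJK}, their topological versions in Subsection 3.5 there, and Corollary 3.5 there without its hypothesis.

\subsection{Some classical rings}

We finish by deriving the explicit formulas of \cite{GJK}.

\begin{example}\label{ex:Z}
Let $R=\Z$ with any structure, in the definable setting with $A=M$. Every subgroup is stable under the units $\pm1$, so $E=(\bar\Z,+)^{00}$ for both choices of $U$. By Corollary \ref{cor:components}(ii), $I=\bigcap_{m>0}m\bar\Z$, so $\RR/I$ is the profinite completion $\hat\Z$. Hence the Bohr compactification of $\UT_n(\Z)$ [of $\T_n(\Z)$] consists of the matrices with $1$ [with $\pm1$] on the diagonal, entries from $\Bohr{(\Z,+)}$ on the first superdiagonal, and entries from $\hat\Z$ above it.
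\end{example}

For $\T_n$, the next result was obtained in \cite{GJK} by means of characters and thick sets. Counting suffices here as well.

\begin{proposition}
Suppose that $R$ has a unital subring which is an infinite field. Then $E_{R^*}=I=\RR$. Consequently, in both settings and for $A=M$,
\[
\Bohr{\UT_n(R)}\cong\big(\Bohr{(R,+)}\big)^{n-1},\qquad
\Bohr{\T_n(R)}\cong\big(\Bohr{(R^*)}\big)^{n},
\]
where for the second formula in the topological setting $R^*$ is assumed to be a topological group.
\end{proposition}

\begin{proof}
Put $E:=E_{R^*}$. The field provides infinitely many units whose pairwise differences are units. By compactness, $\RR$ contains such a family of any bounded size. If the family is larger than the set of maps $\RR/E\to\RR/E$, then two distinct members $u,u'$ induce the same map by left multiplication. So $\RR=(u-u')\RR\subseteq E\subseteq I$. The formulas follow from Theorem \ref{thm:main}.
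\end{proof}

This applies to infinite fields, to polynomial rings and group rings over them, and to the topological field $\R$.

\end{document}
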